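\documentclass[a4paper,aps,nofootinbib,11pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\svline}{\langle\sigma v\rangle_{\rm line}}
\newcommand{\sveff}{\langle\sigma v\rangle_{\rm eff}}
\newcommand{\cms}{\text{ cm}^3\text{s}^{-1}}
\newcommand{\Ggg}{\Gamma_{\gamma\gamma}}

\begin{document}
\title{Neutralino dark matter and gamma-ray lines without a resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong gamma-ray lines from NMSSM neutralinos have been obtained by tuning a pseudoscalar resonance at the per-mille level, at benchmark points that direct detection now excludes. We show that the same flux arises without a resonance once the model has a $\mu$-term and a weakly coupled singlet. The singlino then annihilates into the singlet scalar and pseudoscalar, and the latter decays to photons through a higgsino loop. The singlet masses factorise, so that at tree level the photons fill exactly the interval $|A_\kappa|/2<E_\gamma<3m_\chi/4$ in every stable vacuum. The width is linear in $A_\kappa$ and lies below a 10\% energy resolution over 30\% of the stable range. We compute the one-loop correction, which lowers this fraction to 20--26\%, and estimate that 5--10\% remains if the singlet starts in its symmetric phase. The relic density fixes the flux. The equivalent line cross-section reaches $10^{-27}\cms$ at 130~GeV and $7\times10^{-28}\cms$ at 1~TeV, while nuclear scattering stays below the LZ limit without any cancellation. H.E.S.S. is already testing this scenario.
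\end{abstract}

\maketitle

\section{Introduction}

A narrow feature in the $\gamma$-ray spectrum of the galactic centre would be among the most convincing signs of particle dark matter (DM), and would also measure its mass. It is therefore worth knowing which candidates can produce one. For the neutralino the obstacle is that photons appear only at one loop. A thermal relic typically gives a line several orders of magnitude below its total annihilation rate, and raising the total rate overproduces continuum photons~\cite{Cohen}. The thermal higgsino and wino do give sizeable lines, but each at a single mass, and the wino is excluded~\cite{HESS}.

The 130~GeV feature reported in 2012~\cite{Weniger} prompted a way around this in singlet extensions of the MSSM. Das, Ellwanger and Mitropoulos~\cite{Das} and Chalons, Dolan and McCabe~\cite{CDM} obtained $\sv_{\gamma\gamma}\simeq10^{-27}\cms$ for a thermal bino-higgsino in the NMSSM, using a singlet pseudoscalar in the $s$-channel. The benchmark points of ref.~\cite{CDM} rest on three separate adjustments. The pseudoscalar mass lies within 0.05--0.2\% of twice the neutralino mass. The trilinear $A_\lambda$ cancels the singlet-doublet mixing of the pseudoscalar. Finally, contributions to nuclear scattering partially cancel. Ref.~\cite{CDM} also argued that the neutralino has to be nearly free of singlino unless mass terms are added to the superpotential. Such terms widen the resonant region, with $\lambda$ still large~\cite{GNMSSM}.

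The 130~GeV feature is absent from 17 years of Fermi-LAT data~\cite{Fermi}, and the scattering cross-sections of those benchmark points exceed the LZ limit~\cite{LZ} by well over an order of magnitude. The underlying question remains relevant, since H.E.S.S. now reaches $2.3\times10^{-28}\cms$ at 1~TeV~\cite{HESS} and CTAO will go further~\cite{CTAO}. Recent NMSSM work still looks to the same mechanism. A benchmark point of ref.~\cite{Roy} has $\sv_{\gamma\gamma}=3\times10^{-31}\cms$, and an enhancement is sought by approaching the pole and cancelling the mixing.

A second route to a sharp feature is a cascade. If DM annihilates to a boson that decays to photons, the spectrum is a box, which is narrow when the boson is slow~\cite{Ibarra1}. The closest model to ours is that of Ibarra~et~al.~\cite{Ibarra2}, in which a Dirac fermion annihilates into a scalar and a pseudoscalar. The three masses there are independent, and the narrow benchmark has them degenerate to one part in $10^3$. Fan and Reece~\cite{Fan} explained such a degeneracy by the isospin of a hidden confining sector, with a non-thermal abundance, and also suggested a nearly degenerate supermultiplet. In scans of the NMSSM, boxes were found to be negligible for neutralinos and important only after adding sneutrino DM~\cite{Cerdeno} (see also~\cite{Lian}).

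In this paper we show that a cubic singlet superpotential places a cascade close to threshold by itself, even though supersymmetry in the singlet sector is broken at order one. The ingredients are known. The singlet masses obey a sum rule (see e.g.~\cite{SumRule}), and a singlino can freeze out into singlet Higgs bosons~\cite{Kappl,Berlin}, as Cao~et~al.~\cite{Cao} showed in the very model that we use. What is new, to our knowledge, is the solution of the kinematics in eq.~\eqref{eq:edges}, its one-loop correction, and the resulting flux, eq.~\eqref{eq:main}. Together they give a thermal neutralino with the line strength of ref.~\cite{CDM} and none of its three adjustments, at photon energies from about 100~GeV to beyond 1~TeV. The price is an explicit $\mu$-term.

In section~\ref{sec:model} we derive the spectrum and the flux and examine the relic density and direct detection. Section~\ref{sec:bench} gives three benchmark points. Section~\ref{sec:ext} treats radiative corrections and other superpotentials, and we conclude in section~\ref{sec:concl}. The appendices contain the calculations. Every number follows from the formulae given, and no scan or simulation is used.

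\section{Singlino dark matter with a cubic singlet superpotential}
\label{sec:model}

We take the NMSSM with a $\mu$-term,
\begin{align}
\mathcal W&=\mathcal W_{\rm Yukawa}+(\mu+\lambda S)H_u\cdot H_d+\frac{\kappa}{3}S^3\;,\\
\Delta V_{\rm soft}&=m_S^2|S|^2+\Big(\lambda A_\lambda S H_u\cdot H_d+\frac{\kappa A_\kappa}{3}S^3+{\rm h.c.}\Big)\;.
\end{align}
The MSSM soft terms include $B\mu$, so the mass $M_A$ of the heavy doublet is free. All parameters are real and defined at the soft scale, and $v=174$~GeV. Gauginos and sfermions are taken to be decoupled.

We work at $\lambda\ll\kappa$, which is technically natural because the singlet decouples as $\lambda\to0$. The lightest neutralino $\chi$ is the singlino, of mass $m_\chi\equiv m$, and the higgsinos are heavy enough not to co-annihilate. In this section the singlet sector is treated at tree level and at leading order in $\lambda$. Corrections are given in section~\ref{sec:ext}.

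The singlet potential is
\begin{equation}
V=\kappa^2|S|^4+m_S^2|S|^2+\frac{\kappa A_\kappa}{3}(S^3+S^{*3})\;.
\end{equation}
Up to a $\mathbb Z_3$ rotation and a choice of signs, a broken vacuum lies at $S=v_S>0$ with $\kappa>0$, and $m=2\kappa v_S$. We trade $A_\kappa$ for
\begin{equation}
w\equiv1+\frac{2A_\kappa}{3m}\;.
\label{eq:w}
\end{equation}
Stationarity gives $m_S^2=m^2(1-3w)/4$, and the potential becomes
\begin{equation}
V(S)-V(v_S)=\kappa^2\Big[(1-w)\,|S^2-v_SS^*|^2+w\,(|S|^2-v_S^2)^2\Big]\;.
\label{eq:squares}
\end{equation}
Writing $S=v_S+(\phi+ia)/\sqrt2$, where $a$ is the state called $A_S$ in ref.~\cite{CDM}, we find
\begin{equation}
m_a^2=\tfrac94(1-w)\,m^2\;,\qquad m_\phi^2=\tfrac14(1+3w)\,m^2\;.
\label{eq:masses}
\end{equation}
These satisfy the familiar sum rule $m_\phi^2+m_a^2/3=m^2$.

For $0<w<1$ both terms in eq.~\eqref{eq:squares} are non-negative, so the vacuum is a global minimum. For $w<0$ the origin is deeper, and for $w>1$ the pseudoscalar is tachyonic. The stable range is therefore $0<w<1$, or $-3m/2<A_\kappa<0$. Within it $m_a<3m/2$, so the resonance is out of reach and $a$ cannot decay to singlinos.

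\subsection{The line from $\gamma\gamma$}

Consider $\chi\chi\to\phi a$ at rest, and let $k^\pm=E\pm k_z$ with $z$ along the motion of $a$. The kinematic conditions are
\begin{equation}
k_a^+k_a^-=m_a^2\;,\qquad k_\phi^+k_\phi^-=m_\phi^2\;,\qquad k_a^\pm+k_\phi^\pm=2m\;.
\label{eq:kin}
\end{equation}
Their solution normally contains a square root. Here, however, the masses factorise as
\begin{equation}
m_a^2=\frac{3m}{2}\times|A_\kappa|\;,\qquad m_\phi^2=\frac m2\times\big(2m-|A_\kappa|\big)\;.
\label{eq:factor}
\end{equation}
The two first factors add up to $2m$, and so do the two second factors. All four are positive, and $3m/2>|A_\kappa|$ in a stable vacuum. The factors are thus the light-cone momenta that solve eq.~\eqref{eq:kin}: $k_a^+=3m/2$ and $k_a^-=|A_\kappa|$. The channel is open throughout the stable range, with final-state momentum
\begin{equation}
p_0=\tfrac12(k_a^+-k_a^-)=\tfrac34\,w\,m\;.
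\end{equation}

The decay $a\to\gamma\gamma$ is isotropic in the rest frame of $a$, so the photon energy is uniformly distributed between $k_a^-/2$ and $k_a^+/2$. The edges of the spectrum are
\begin{equation}
E_-=\frac{|A_\kappa|}{2}\;,\qquad E_+=\frac{3m}{4}\;,\qquad \frac{E_+-E_-}{E_+}=w\;.
\label{eq:edges}
\end{equation}
This is our first result. The upper edge depends only on the DM mass, and the lower edge only on a soft term. As $w\to0$ the spectrum tends to $m_\phi:m:m_a=1:2:3$ and the box shrinks to a line at $3m/4$.

The sum $m_\phi+m_a$ touches $2m$ at this point without crossing it. This is why the width is linear in the parameters, where a generic cascade gives a square root. The box has mean energy $\bar E=3m(2-w)/8$ and relative standard deviation
\begin{equation}
\frac{\sigma_E}{\bar E}=\frac{w}{\sqrt3\,(2-w)}\;.
\end{equation}
We call it line-like when this is below the H.E.S.S. resolution of 10\%~\cite{HESS}, which means $w<0.295$. That is 30\% of the stable range of $A_\kappa$, or equivalently of $m_a^2$.

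For comparison, a cascade $\chi\chi\to aa$ with a free mass has $\sigma_E/\bar E=[(1-m_a^2/m^2)/3]^{1/2}$ and is line-like over 3\% of the range of $m_a^2$. The resonant window of ref.~\cite{CDM} is about 1~GeV wide at 260~GeV, or 0.8\% in $m_a^2$.

Every open decay of $a$ proceeds through $\lambda$, which therefore cancels in the branching ratios. The higgsino loop gives
\begin{equation}
\Ggg=\frac{\alpha^2\lambda^2m_a^3}{128\pi^3\mu^2}\,\mathcal F^2\;,\qquad
\mathcal F=\frac{4\mu^2}{m_a^2}\arcsin^2\frac{m_a}{2|\mu|}\;,
\label{eq:Ggg}
\end{equation}
together with $\gamma Z$, $ZZ$ and $WW$ in fixed proportions (appendix~\ref{app:decay}). If these are the only channels, the branching ratio $B_{\gamma\gamma}$ is 14\% at $m_a=260$~GeV and tends to 7\% at large mass. Mixing with the heavy doublet adds fermion pairs,
\begin{equation}
\frac{\Gamma_{f\bar f}}{\Ggg}=\frac{8\pi^2}{\alpha^2}\left[\frac{\mu\,\bar m\,(A_\lambda-m)}{m_a\,\mathcal F\,(M_A^2-m_a^2)}\right]^2,\qquad
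\bar m^2=3m_t^2\cot^2\beta+(3m_b^2+m_\tau^2)\tan^2\beta\;,
\label{eq:Gff}
\end{equation}
where the top term is present only above its threshold. Ref.~\cite{CDM} removes these decays by setting $A_\lambda=2\kappa v_S$. Here $M_A$ is independent of $A_\lambda$, and a value of several TeV is enough.

Finally, the annihilation cross-section in the halo is (appendix~\ref{app:ann})
\begin{equation}
(\sigma v)_0=\frac{3\kappa^4}{16\pi m^2}\,w\,F(w)^2\;,\qquad F(w)=\frac{6\,(3+3w-2w^2)}{(1+w)(7+9w)}\;.
\label{eq:sv0}
\end{equation}
The amplitude $F$ grows from $3/4$ at $w=1$ to $18/7$ at $w=0$, which offsets much of the loss of phase space.

Line searches quote $\svline=\sv_{\gamma\gamma}+\frac12\sv_{\gamma Z}$ for a particle whose mass equals the photon energy. The flux scales as the inverse square of the DM mass, so the equivalent quantity for our cascade is
\begin{equation}
\svline=\frac{\bar E^2}{m^2}\,(\sigma v)_0\,\Big(B_{\gamma\gamma}+\tfrac12B_{\gamma Z}\Big)\;.
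\label{eq:equiv}
\end{equation}

\subsection{Thermal relic density}

Freeze-out is controlled by the same reaction, with a small contribution from the $p$-wave process $\chi\chi\to\phi\phi$. The $aa$ channel is closed for $w<5/9$. With $x=m/T$ and $x_f\simeq25$, the observed abundance requires
\begin{equation}
\sveff\equiv x_f\int_{x_f}^\infty\frac{dx}{x^2}\,\sv\simeq2.0\times10^{-26}\cms\;,
\label{eq:relic}
\end{equation}
where we have rescaled the value of ref.~\cite{Steigman} to $\Omega h^2=0.12$.

All amplitudes are proportional to $\kappa^2$, so $\sveff=\kappa^4\mathcal S(w)/(4\pi m^2)$. Close to threshold the usual expansion in velocity fails~\cite{Griest}, and we evaluate $\mathcal S$ in appendix~\ref{app:ann} with the full phase space. The results are in table~\ref{tab:relic}.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}\hline
$w$ & \quad$\sigma_E/\bar E$\quad & \quad$\mathcal S$\quad & \quad$(\sigma v)_0/\sveff$\quad & $\svline/(B_{\gamma\gamma}+\frac12B_{\gamma Z})$ [cm$^3$s$^{-1}$]\\ \hline
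$1/10$ & 3.0\% & 0.69 & 0.56 & $5.6\times10^{-27}$\\
$1/4$ & 8.2\% & 0.74 & 0.90 & $7.7\times10^{-27}$\\
$1/3$ & 11.5\% & 0.75 & 0.96 & $7.5\times10^{-27}$\\ \hline
\end{tabular}
\caption{Width and strength of the feature for a thermal singlino, at tree level and for $x_f=25$.
\label{tab:relic}}
\end{table}

The coupling is fixed almost independently of $w$,
\begin{equation}
\kappa\simeq0.41\,(m/{\rm TeV})^{1/2}\;.
\end{equation}
With $16\pi^2d\kappa/d\ln Q=6\kappa^3$, it has no Landau pole below the unification scale for $m\lesssim2.5$~TeV.

Both $\kappa$ and $m$ cancel in $(\sigma v)_0/\sveff$. At $w=1/4$ this gives our second result,
\begin{equation}
\svline\simeq7.7\times10^{-27}\cms\times\Big(B_{\gamma\gamma}+\tfrac12B_{\gamma Z}\Big)\;.
\label{eq:main}
\end{equation}
The prefactor varies by less than 30\% between $w=0.1$ and $w=1/3$. No loop factor appears, because the loop enters only the lifetime of $a$.

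Eq.~\eqref{eq:relic} assumes that $\phi$ and $a$ remain in equilibrium with the plasma. The scalar decays rapidly through its mixing with the Higgs boson. The pseudoscalar is narrow and heavier than $\chi$, and it may convert back through $a\phi\to\chi\chi$ before decaying. By detailed balance this happens at the rate
\begin{equation}
\Gamma_{\rm back}=\frac{\sv\,(n_\chi^{\rm eq})^2}{2\,n_a^{\rm eq}}\propto e^{-cx}\;,\qquad c=2-\frac{m_a}{m}\;.
\end{equation}
For $w=1/4$ we have $c=0.70$ and $\Gamma_{\rm back}(x_f)\simeq3\times10^{-11}(m/{\rm TeV})^3$~GeV. Eliminating the quasi-static density of $a$ multiplies the collision term by $\Gamma_a/(\Gamma_a+\Gamma_{\rm back})$. This lowers $\sveff$ by the fraction $\ln[1+\Gamma_{\rm back}(x_f)/\Gamma_a]/(cx_f)$, which is below 2\% for our benchmark points with $\lambda=10^{-3}$.

Scattering on $\phi$ maintains kinetic equilibrium until $x\simeq x_fm/m_\phi\simeq38$. By then $\sv$ is within about 15\% of $(\sigma v)_0$, so later cooling changes $\mathcal S$ by only a few per cent. Allowing also for $x_f$ and for higher orders in the branching ratios, we estimate that eq.~\eqref{eq:main} is accurate to about 20\%.

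The singlet must also have reached its vacuum before freeze-out. For $w\geq1/3$ the origin is not a local minimum at zero temperature. For smaller $w$ there is a barrier, and a universe that starts in the symmetric phase has to tunnel. We estimate the rate by adding the leading thermal mass, $m_S^2\to m_S^2+\kappa^2T^2/2$, and using the fit to the bounce action of ref.~\cite{Dine}. With $t=\sqrt2\kappa T/m$ and $\rho=(1-3w+t^2)/(1-w)^2$, it reads
\begin{equation}
\frac{S_3}{T}\simeq\frac{9.7\,(1-w)\rho^{3/2}}{\sqrt2\,\kappa\,t}\left[1+\frac\rho4\left(1+\frac{2.4}{1-\rho}+\frac{0.26}{(1-\rho)^2}\right)\right].
\end{equation}
The minimum over $t$ is about $18/\kappa$ for $w=1/4$ and $45/\kappa$ for $w=1/5$, and is reached well before freeze-out. Nucleation needs $S_3/T\lesssim140$.

On this estimate, a hot start requires $w\gtrsim0.2$--$0.25$, depending on the mass, and leaves 5--10\% of the stable range line-like. Narrower features need a history in which the singlet begins in the broken phase and is not heated above the critical temperature $T_c=m\sqrt{w(1+w)/2}\,/\kappa$, which is far above the freeze-out temperature. Our benchmark points have $w=1/4$ and do not rely on such a history. The $\mu$-term lifts the degeneracy of the three $\mathbb Z_3$ vacua, which removes the domain walls, and $\lambda\mu<0$ selects the real one.

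\subsection{Direct detection}

The higgsino components of $\chi$ are of order $\lambda v/\mu$, so spin-dependent scattering scales as $\lambda^4$ and is negligible. Spin-independent scattering arises from the mixing of $\phi$ with the 125~GeV Higgs boson $h$,
\begin{equation}
\mathcal M^2_{h\phi}=\lambda v\,\big[2\mu-(A_\lambda+m)\sin2\beta\big]\;.
\end{equation}
The singlino couples to $\phi$ with strength $\sqrt2\kappa$, and the nucleon couples to $h$ with strength $f_Nm_N/(\sqrt2v)$, where $f_N\simeq0.3$. Hence (cf.~\cite{Cao})
\begin{equation}
\sigma_{\rm SI}=\frac{m_N^2}{\pi}\left(\frac{\kappa f_Nm_N}{v}\,\frac{\mathcal M^2_{h\phi}}{m_h^2m_\phi^2}\right)^2
\simeq3.3\times10^{-49}\text{ cm}^2\left(\frac{\lambda}{10^{-3}}\right)^2\frac{\rm TeV}{m}\;.
\end{equation}
The second form uses the thermal value of $\kappa$ and the parameter ratios of table~\ref{tab:bench}, for which the two terms in $\mathcal M^2_{h\phi}$ add. For $m\geq200$~GeV the result is below $2.2\times10^{-48}$~cm$^2$, the lowest point of the LZ exclusion curve~\cite{LZ}.

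In the resonant mechanism, the higgsino admixture that produces the line also produces nuclear recoils. That link is absent here, since the scattering rate scales as $\lambda^2$ and eq.~\eqref{eq:main} does not contain $\lambda$.

\section{Benchmark points and future signatures}
\label{sec:bench}

Table~\ref{tab:bench} lists three points. All have $A_\lambda=0$, far from the value $A_\lambda=m$ that cancels the pseudoscalar mixing, and $m_a=1.3\,m$, far from the resonance.

\begin{table}[t]
\centering
\begin{tabular}{lccc}\hline
Parameter & Light & Heavy & Diluted\\ \hline
$m$ [GeV] & 200 & 1500 & 1500\\
$M_A$ [TeV] & 4 & 10 & 4\\
$A_\kappa$ [GeV] & $-225$ & $-1688$ & $-1688$\\
$\kappa$ & 0.18 & 0.51 & 0.51\\ \hline
$m_a,\ m_\phi$ [GeV] & 260, 132 & \quad1949, 992\quad & 1949, 992\\
$\Gamma_{\gamma Z}/\Ggg$ & 0.55 & 0.81 & 0.81\\
$(\Gamma_{ZZ}+\Gamma_{WW})/\Ggg$ & 5.7 & 12.5 & 12.5\\
$\Gamma_{f\bar f}/\Ggg$ & 0.33 & 0.90 & 56\\
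$B_{\gamma\gamma}$ & 0.131 & 0.066 & 0.014\\
$\Gamma_a$ [GeV] & $2.6\times10^{-11}$ & $3.9\times10^{-10}$ & $1.8\times10^{-9}$\\ \hline
$E_-,\ E_+$ [GeV] & 112.5, 150 & 844, 1125 & 844, 1125\\
$\bar E$ [GeV] & 131 & 984 & 984\\
$\svline$, $\gamma\gamma$ only [$10^{-28}$ cm$^3$s$^{-1}$] & 10 & 5.1 & 1.1\\
$\svline$, total [$10^{-28}$ cm$^3$s$^{-1}$] & 13 & 7.1 & 1.5\\
$\sigma_{\rm SI}$ [$10^{-48}$ cm$^2$] & 1.7 & 0.22 & 0.22\\ \hline
\end{tabular}
\caption{Benchmark points, with $w=1/4$, $\lambda=10^{-3}$, $\mu=-1.5\,m$, $A_\lambda=0$ and $\tan\beta=8$. The coupling $\kappa$ is fixed by the relic density, and $(\sigma v)_0=1.8\times10^{-26}\cms$ in each case. We use $\alpha=1/128$, $\sin^2\theta_W=0.231$ and running masses $(m_t,m_b,m_\tau)=(150,2.5,1.8)$~GeV.
\label{tab:bench}}
\end{table}

The `light' point addresses the target of ref.~\cite{CDM}, a $\gamma\gamma$ signal of $1.2\times10^{-27}\cms$ at 130~GeV. It gives $1.0\times10^{-27}\cms$ with no parameter fitted to that number. Its scattering cross-section is more than a hundred times smaller than that of any benchmark point in ref.~\cite{CDM}. Fermi-LAT sees no such flux today~\cite{Fermi}, so this point serves only as a comparison.

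The `heavy' point gives a feature near 1~TeV. The H.E.S.S. limit there is $2.3\times10^{-28}\cms$ for an Einasto halo and about 5.8 times weaker for a cored one. It weakens by a factor of about 1.4 if the resolution is degraded to 15\%~\cite{HESS}, which covers our combined width of 13\%. The point is thus excluded for the Einasto halo and allowed for the cored halo.

The `diluted' point differs only in having a lighter doublet, and it satisfies the Einasto limit as well. Varying $M_A$ interpolates between the two at fixed relic density and scattering rate. For this halo and these parameters, H.E.S.S. requires $B_{\gamma\gamma}+\frac12B_{\gamma Z}\lesssim0.04$, which eq.~\eqref{eq:Gff} turns into an \emph{upper} bound, $M_A\lesssim5$~TeV.

The total cross-section of both TeV points is half the H.E.S.S. continuum limit for annihilation to $W^+W^-$ at 1.5~TeV, $3.7\times10^{-26}\cms$~\cite{HESScont}. These comparisons use the published line and two-body limits. We have not recast either search for the cascade spectrum.

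\subsection{A second feature from $\gamma Z$}

The decay $a\to\gamma Z$ gives a second box, with both edges of eq.~\eqref{eq:edges} multiplied by $1-m_Z^2/m_a^2$. For the light point it is centred at 115~GeV with $B_{\gamma Z}/B_{\gamma\gamma}=0.55$, within the range 0.52--0.67 of ref.~\cite{CDM}, and it overlaps the first box. At TeV energies the two cannot be separated.

The shape is a better way to distinguish the cascade from a resonance. An instrument that resolves the two edges determines the entire singlet spectrum,
\begin{equation}
m=\tfrac43E_+\;,\qquad m_a=2\sqrt{E_+E_-}\;,\qquad m_\phi=\tfrac43\sqrt{E_+\big(E_+-\tfrac34E_-\big)}\;.
\end{equation}
The relic density then gives $\kappa$. Setting $\Gamma_{f\bar f}=0$ in eq.~\eqref{eq:equiv} gives the largest flux that this scenario allows for the observed edges.

\subsection{LHC signatures}

The singlet bosons are produced only through small mixings. The accessible states are the higgsinos, which decay promptly to the singlino and a $W$, $Z$ or $h$, with widths of order $\lambda^2|\mu|/16\pi$ times a phase-space factor. They need not be close in mass to the DM, because $\mu$ enters the flux only through eq.~\eqref{eq:Gff}. For the two TeV points they are beyond the reach of the LHC. A $\gamma$-ray line with no collider or recoil signal would therefore still be compatible with neutralino DM over a wide range of masses.

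\section{Extensions beyond the tree-level cubic model}
\label{sec:ext}

Near a threshold, small shifts in the masses can matter. We define $w$ by the first of eqs.~\eqref{eq:masses} with pole masses, and measure the violation of the sum rule by
\begin{equation}
\epsilon=1-\frac{m_\phi^2+m_a^2/3}{m^2}\;.
\end{equation}
The energy of $a$ is then $E_a=\frac14m\,[3(2-w)+\epsilon]$, and to first order in $\epsilon$
\begin{equation}
p_0^2=\frac{9m^2}{16}\Big[w^2+\frac23(2-w)\,\epsilon\Big]\;,\qquad
E_+=\frac{3m}{4}\Big(1+\frac{\epsilon}{3w}\Big)\;.
\end{equation}
The second relation holds for $|\epsilon|\ll w^2$.

No counterterm is available for $\epsilon$ in the singlet sector, so the loop correction is finite. In appendix~\ref{app:loop} we find
\begin{equation}
\epsilon=\frac{\kappa^2}{8\pi^2}f(w)\;,\qquad f(0)=-2.73\;,\qquad f(1/4)=-0.98\;.
\end{equation}
For the benchmark points this moves the upper edge by at most 0.4\% and the width by at most 3\%. Since $f(0)$ is negative, the channel closes for $w<w_0$, where $w_0\simeq0.21\kappa$ at leading order. The boundary of vacuum stability moves only at order $\kappa^2/16\pi^2$, so the monochromatic limit now lies inside the stable region. The line-like range becomes $w_0<w\lesssim0.3$, which is 20--26\% of the stable range for $\kappa$ between 0.5 and 0.18.

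A tadpole $\xi_S(S+S^*)$ in the potential contributes $\epsilon=4\xi_S/(3v_Sm^2)$. Electroweak symmetry breaking induces $\xi_S\simeq\lambda\mu v^2$, giving $|\epsilon|<10^{-3}$ at all three points. We have assumed that there is no independent tadpole at the soft scale. Running generates one at the rate $d\xi_S/d\ln Q\simeq\lambda\mu(M_A^2-2\mu^2)/4\pi^2$ for $A_\lambda=0$~\cite{Review}. Per unit of $\ln Q$ this is $|\epsilon|\simeq7\times10^{-3}$, $2\times10^{-3}$ and $10^{-4}$ for the light, heavy and diluted points. The width changes at order one when $|\epsilon|\simeq0.05$. The assumption is thus mild for the diluted point, while the light point prefers a low mediation scale.

The factorisation in eq.~\eqref{eq:factor} holds for any monomial superpotential. Take $\mathcal W=\kappa S^n/n$ with $n\geq3$, a soft mass and the soft term $\kappa A_\kappa S^n/n$, and let $M=\kappa v_S^{n-2}$. Stationarity gives $m_S^2=-(n-1)M^2-A_\kappa M$, and for $A_\kappa<0$
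\begin{equation}
m=(n-1)M\;,\qquad m_a^2=nM\times|A_\kappa|\;,\qquad m_\phi^2=(n-2)M\times\big(2m-|A_\kappa|\big)\;.
\end{equation}
Since $nM+(n-2)M=2m$, the factors again solve eq.~\eqref{eq:kin}, and $p_0=(nM-|A_\kappa|)/2$. The vacuum energy relative to the origin is $-2(n-2)v_S^2Mp_0/n$. The threshold therefore always coincides with the point where the broken vacuum and the origin are degenerate.

Our scenario does not carry over to the strictly $\mathbb Z_3$-symmetric NMSSM. There the higgsino mass is $\lambda v_S$, so a lighter singlino needs $\lambda>2\kappa$ and the limit $\lambda\ll\kappa$ is unavailable. We make no claim about that case. In the other direction, a singlet mass term $\mu_SS^2/2$ would make the three masses independent and return us to the generic cascade of ref.~\cite{Ibarra2}.

\section{Conclusions}
\label{sec:concl}

A thermal neutralino can produce a strong, line-like $\gamma$-ray signal without a resonance. With a cubic singlet superpotential and a small coupling to the Higgs doublets, singlino annihilation gives photons between $|A_\kappa|/2$ and $3m_\chi/4$. The width is linear in $A_\kappa$, so a narrow feature needs no per-mille coincidence of masses. For our benchmark points, singlet loops change the width by no more than 3\%.

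The relic density fixes the signal up to a branching ratio. When the heavy doublet decouples, the equivalent line cross-section is about $10^{-27}\cms$ at 130~GeV and $7\times10^{-28}\cms$ at 1~TeV. This matches the resonant construction of ref.~\cite{CDM} without its conditions on the pseudoscalar mass, the pseudoscalar mixing and the scattering amplitude, and it is compatible with LZ.

The scenario needs an explicit $\mu$-term, real parameters and a small singlet tadpole. Our estimate of the phase transition also indicates that a hot early universe limits how narrow the feature can be, and a full finite-temperature calculation would sharpen that bound. Line searches already constrain the heavy Higgs mass in this model, and a search with the box of eq.~\eqref{eq:edges} as its template would test it directly.

\appendix

\section{Annihilation cross-sections and the thermal average}
\label{app:ann}

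We set $m=1$ and define $g=\sqrt2\kappa$, $r_a=m_a^2$ and $r_\phi=m_\phi^2$. The interactions are
\begin{equation}
-\mathcal L=\frac g2\,\bar\chi(\phi+i\gamma_5a)\chi+\frac{gc_\phi}{6}\phi^3+\frac{gc_a}{2}\phi a^2+\frac{g^2}{8}(\phi^2+a^2)^2\;,
\label{eq:Lint}
\end{equation}
with $c_\phi=3+A_\kappa=\frac32(1+w)$ and $c_a=1-A_\kappa=\frac12(5-3w)$.

In the centre-of-mass frame each singlino has energy $E=\sqrt s/2$ and momentum $q$. In $\chi\chi\to\phi a$ the scalar has four-momentum $k$, energy $\omega=(s+r_\phi-r_a)/(2\sqrt s)$ and momentum $p=(\omega^2-r_\phi)^{1/2}$, and $z$ is the cosine of the scattering angle. Singlino exchange in the $t$- and $u$-channels and $a$ exchange in the $s$-channel give, up to a phase,
\begin{equation}
\mathcal M=g^2\,\bar v(p_2)\big[2D-C+D\slashed k\big]\gamma_5\,u(p_1)\;,
\end{equation}
where
\begin{equation}
D=\frac1{1-t}+\frac1{1-u}=\frac{2N}{N^2-4q^2p^2z^2}\;,\qquad N=\frac{s-r_\phi-r_a}{2}\;,\qquad C=\frac{c_a}{s-r_a}\;.
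\end{equation}
With $X=2D-C+D\slashed k$, the spin sum is $g^4\,{\rm Tr}[(\slashed p_2-1)X(\slashed p_1-1)X]$. Averaging over spins and angles gives $\overline{|\mathcal M|^2}=2g^4G$ and $\sigma=g^4pG/(32\pi E^2q)$, with
\begin{equation}
G=\frac12\int_{-1}^1dz\,\Big\{\big[D(2E-\omega)-CE\big]^2+D^2q^2p^2(1-z^2)\Big\}\;.
\label{eq:G}
\end{equation}
At rest $G=F^2$, where
\begin{equation}
F=\frac{4+r_a-r_\phi}{4-r_a-r_\phi}-\frac{c_a}{4-r_a}=\frac{2(2-w)}{1+w}-\frac{2(5-3w)}{7+9w}\;.
\end{equation}
This yields eq.~\eqref{eq:sv0}. The first term agrees with the fermion-exchange result of ref.~\cite{Ibarra2}. To check the relative sign, let $a$ be a Goldstone boson, so that $r_a=0$ and $c_a=r_\phi$. Then $F=1-r_\phi/4$, which vanishes when the Goldstone boson is soft.

For $\chi\chi\to\phi\phi$ the amplitude is $g^2\bar v\,[2D-c_\phi/(s-r_\phi)-\bar D\slashed k]\,u$, with $\bar D=(1-t)^{-1}-(1-u)^{-1}$. To lowest order in the kinetic energy $\zeta=\sqrt s-2$, the analogue of $G$ is
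\begin{equation}
G'=\zeta\Big(P^2-\frac83Pd+\frac{16}3d^2\Big)\;,\qquad
P=\frac{4}{2-r_\phi}-\frac{c_\phi}{4-r_\phi}\;,\qquad d=\frac{1-r_\phi}{(2-r_\phi)^2}\;,
\end{equation}
and the final momentum is $p'=\sqrt{1-r_\phi}$.

Let $\Sigma=pG+\frac12p'G'$. The thermal average~\cite{Gondolo} is
\begin{equation}
\sv=\frac{g^4x}{4\pi K_2^2(x)}\int_1^\infty dE\,q\,\Sigma\,K_1(2Ex)
\simeq\frac{\kappa^4}{4\pi}\,\frac{2x^{3/2}}{\sqrt\pi}\int_0^\infty d\zeta\,\sqrt\zeta\,e^{-x\zeta}\,\Sigma\,\Big(1-\frac{57}{16x}-\frac\zeta8\Big)\;.
\end{equation}
We replace the last factor, a 7\% correction, by its mean value $1-15/(8x_f)$. The integral over $x$ in eq.~\eqref{eq:relic} then gives
\begin{equation}
\mathcal S=\Big(1-\frac{15}{8x_f}\Big)\int_0^\infty d\xi\;2\,{\rm erfc}(\sqrt\xi)\;\Sigma(\zeta=\xi/x_f)\;.
\end{equation}

The weight $2\,{\rm erfc}\sqrt\xi$ has moments $1$, $3/4$, $5/4$ and $105/32$. Its two-point Gaussian rule therefore has nodes $\xi_{1,2}=0.4402,\ 2.969$ and weights $0.8775,\ 0.1225$. Table~\ref{tab:nodes} lists the inputs.

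The only rapidly varying factor in $\Sigma$ is $p\propto\sqrt{\eta+\xi}$, with $\eta=3x_fw^2/[(2-w)(2+3w)]$. For this function the integral is known exactly,
\begin{equation}
\int_0^\infty d\xi\;2\,{\rm erfc}(\sqrt\xi)\sqrt{\eta+\xi}
=\frac{2\eta\,e^{\eta/2}}{3\sqrt\pi}\Big[(1+\eta)K_1(\eta/2)+\eta K_0(\eta/2)\Big]-\frac43\eta^{3/2}\;.
\end{equation}
The two-point rule reproduces it to 2\% at $w=0.1$ and to 0.2\% at $w=1/4$.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}\hline
$w$ & \quad$p_0F^2$\quad & \quad$p,\ G$ at $\xi_1$\quad & \quad$p,\ G$ at $\xi_2$\quad & mean of $\frac12p'G'$\\ \hline
$1/10$ & 0.385 & 0.1420, 4.700 & 0.3290, 3.145 & 0.035\\
$1/4$ & 0.663 & 0.2262, 3.296 & 0.3831, 2.373 & 0.036\\
$1/3$ & 0.723 & 0.2812, 2.715 & 0.4219, 2.037 & 0.036\\ \hline
\end{tabular}
\caption{Inputs to table~\ref{tab:relic}, for $x_f=25$.
\label{tab:nodes}}
\end{table}

\section{Decay widths of the pseudoscalar}
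\label{app:decay}

With heavy gauginos, the higgsinos form a Dirac doublet whose mass $\mu+\lambda S$ has the phase $\lambda a/(\sqrt2\mu)$. The chiral anomaly gives, up to an overall sign,
\begin{equation}
\mathcal L=\frac{\lambda a}{\sqrt2\,\mu}\,\frac{1}{32\pi^2}\Big(g_2^2\,W^i_{\mu\nu}\tilde W^{i\mu\nu}+g_Y^2\,B_{\mu\nu}\tilde B^{\mu\nu}\Big)\;.
\end{equation}
At finite $\mu$ the amplitudes are multiplied by the standard triangle function $\mathcal F$, which gives eq.~\eqref{eq:Ggg}. Rotating to mass eigenstates (cf.~\cite{Ibarra2}), we obtain
\begin{align}
\Gamma_{\gamma Z}/\Ggg&=2\cot^22\theta_W\,\big(1-m_Z^2/m_a^2\big)^3\;,\\
\Gamma_{ZZ}/\Ggg&=\big(1+2\cot^22\theta_W\big)^2\big(1-4m_Z^2/m_a^2\big)^{3/2}\;,\\
\Gamma_{WW}/\Ggg&=\frac{1}{2\sin^4\theta_W}\big(1-4m_W^2/m_a^2\big)^{3/2}\;.
\end{align}
The prefactors are 0.815, 3.29 and 9.37. Gauge boson masses shift the triangle function by about $(m_V^2+m_{V'}^2)/12\mu^2$. This changes the widths by at most about 3\% at the light point, and we neglect it.

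The singlet-doublet entry of the CP-odd mass matrix is $\lambda v(A_\lambda-m)$~\cite{Review}, so the mixing angle is $\theta_A=\lambda v(A_\lambda-m)/(M_A^2-m_a^2)$. The induced pseudoscalar coupling is $y_f=\theta_Am_f\cot\beta/(\sqrt2v)$ for the top quark, with $\cot\beta\to\tan\beta$ for $b$ and $\tau$. Summing $N_cy_f^2m_a/8\pi$ over the fermions well above threshold gives eq.~\eqref{eq:Gff}.

The same operator also emits a Higgs or longitudinal gauge boson along with the fermion pair. For massless final states and a contact interaction, this adds a fraction $m_a^2/(48\pi^2v^2)$ to $\Gamma_{f\bar f}$. It is omitted from table~\ref{tab:bench}. It would lower the flux by less than 20\% at the diluted point and by less than 2\% at the other two.

\section{The sum rule at one loop}
\label{app:loop}

We again set $m=1$, and write $\varphi=\sqrt2\,{\rm Re}\,S$. At any point on the real axis the tree-level potential satisfies
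\begin{equation}
V_{\phi\phi}+\tfrac13V_{aa}-\frac{4}{3\varphi}V_\phi=g^2\varphi^2\;,
\end{equation}
since $m_S^2$ and $A_\kappa$ cancel in this combination. The right-hand side is the squared singlino mass. At the corrected minimum $V_\phi=-\mathcal T$, where $\mathcal T$ is the tadpole, so
\begin{equation}
\epsilon=2\,\delta m-\Pi_\phi(r_\phi)-\tfrac13\Pi_a(r_a)+\frac{4\mathcal T}{3\varphi}\;.
\label{eq:epsdef}
\end{equation}
Here $\delta m$ is the shift of the singlino pole mass and $\Pi_{\phi,a}$ are the scalar self-energies. An explicit tadpole has $\mathcal T=\sqrt2\,\xi_S$, which gives the expression used in section~\ref{sec:ext}.

We use the loop functions
\begin{equation}
A(r)=r\Big(\ln\frac r{Q^2}-1\Big)\;,\qquad
B(s;r,r')=-\int_0^1dy\,\ln\frac{yr+(1-y)r'-y(1-y)s}{Q^2}\;,
\end{equation}
and $L(r)=\ln\{[(1-y)^2+yr]/Q^2\}$. With the vertices of eq.~\eqref{eq:Lint}, the one-loop diagrams (see~\cite{Martin} for the general scalar self-energy) give, in units of $g^2/16\pi^2$,
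\begin{align}
\Pi_\phi(s)&=\tfrac32A(r_\phi)+\tfrac12A(r_a)-2A(1)-\tfrac12c_\phi^2B(s;r_\phi,r_\phi)-\tfrac12c_a^2B(s;r_a,r_a)\nonumber\\
&\quad+(4-s)B(s;1,1)\;,\\
\Pi_a(s)&=\tfrac32A(r_a)+\tfrac12A(r_\phi)-2A(1)-c_a^2B(s;r_\phi,r_a)-sB(s;1,1)\;,\\
\mathcal T/\varphi&=\tfrac12c_\phi A(r_\phi)+\tfrac12c_aA(r_a)-2A(1)\;,\\
\delta m&=\int_0^1dy\,\big[(1+y)L(r_\phi)-(1-y)L(r_a)\big]\;.
\end{align}
Inserting these in eq.~\eqref{eq:epsdef} gives $\epsilon=g^2f/16\pi^2$, with
\begin{equation}
\begin{split}
f(w)={}&2\int_0^1dy\,\big[(1+y)L(r_\phi)-(1-y)L(r_a)\big]+\big(\tfrac23-w\big)\big[A(r_a)-A(r_\phi)\big]\\
&+\tfrac12c_\phi^2B(r_\phi;r_\phi,r_\phi)+\tfrac12c_a^2B(r_\phi;r_a,r_a)+\tfrac13c_a^2B(r_a;r_\phi,r_a)\\
&-(4-r_\phi)B(r_\phi;1,1)+\tfrac13r_aB(r_a;1,1)\;.
\end{split}
\label{eq:f}
\end{equation}

Two checks are available. First, the coefficient of $\ln Q^2$ in $f$ is
\begin{equation}
-2-\tfrac13(2-3w)^2+\tfrac98(1+w)^2+\tfrac5{24}(5-3w)^2-3=0
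\end{equation}
for every $w$, so the result is scale independent. Second, at $w=1$ the pseudoscalar is the Goldstone boson of an $R$-symmetry, and indeed $\Pi_a(0)-\mathcal T/\varphi=-A(1)-B(0;1,0)=0$.

The integrals are elementary. At $Q=1$, define $I_n(r)=\int_0^1dy\,y^nL(r)$. Then
\begin{align}
I_0(r)&=-2+\frac r2\ln r+\sqrt{r(4-r)}\,\arccos\frac{\sqrt r}{2}\;,\\
I_1(r)&=\tfrac12\big[(2-r)I_0(r)+r\ln r-r+1\big]\;,\\
B(s;r,r)&=2-\ln r-2\sqrt{4r/s-1}\,\arcsin\sqrt{s/4r}\;,\\
B(r_a;r_\phi,r_a)&=-\ln r_a-I_0(r_\phi/r_a)\;.
\end{align}
Taking the seven terms of eq.~\eqref{eq:f} in order,
\begin{align}
f(0)&=-3.165+0.114+1.769-2.476+0.810-0.160+0.378=-2.73\;,\\
f(1/4)&=-2.136-0.002+1.780-1.081+0.539-0.272+0.194=-0.98\;.
\end{align}

\end{document}
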